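\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rd}{rd}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Laminar and Maximal Refinements of Cyclic Sieving on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahlbach--Swanson showed that the cyclic sieving phenomenon (CSP) for the major index on words of fixed content survives when one fixes the number of cyclic descents on each initial interval of the alphabet. We replace this chain of intervals by an arbitrary laminar family of subalphabets, and we also fix the \emph{reduced frequency} of each subword. The proof evaluates cyclic shuffles at roots of unity.

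We then prove two optimality results. First, a linear combination of counts of adjacent letters in subwords refines the CSP if and only if, up to content, it is a combination of cyclic descent numbers on a laminar family. Second, we find the greatest number of parts into which the CSP can be split, and show that every laminar refinement can be continued to such a splitting.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{cyclic sieving phenomenon} of Reiner, Stanton, and White \cite{RSW} records all fixed point counts of a cyclic action in a single polynomial. One of its first instances is rotation of words, paired with the major index. Ahlbach and Swanson \cite{AS} discovered that this instance breaks into many smaller ones, and refinements of the same kind have since been studied for Catalan objects \cite{ALPU}. Here we determine how far the example of words can be broken up. Standard terms are recalled in Section~\ref{sec:background}.

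\begin{defn}
Let $V$ be a finite set of words of length $n$ in $\bP=\{1,2,\ldots\}$, closed under the rotation $\sigma$, and put $V^{\maj}(q)=\sum_{w\in V}q^{\maj w}$. We say $V$ \emph{sieves} if $(V,\langle\sigma\rangle,V^{\maj}(q))$ exhibits the CSP, that is, if $V^{\maj}(\omega^j)$ is the number of words in $V$ fixed by $\sigma^j$ for all $j$, where $\omega$ is a primitive $n$-th root of unity.
\end{defn}

The set $\W_\alpha$ of words of content $\alpha$ sieves \cite{RSW}, and its sieving subsets are called \emph{refinements} of this CSP. For $S\subset\bP$, let $w|_S$ be the subword of $w$ formed by the letters in $S$. The \emph{cyclic descent type} of $w$ is the sequence of successive differences of the cyclic descent numbers $\cdes(w|_{\{1,\ldots,i\}})$. The main theorem of \cite{AS} is the following.

\begin{thm}[\cite{AS}]\label{thm:AS}
The set $\W_{\alpha,\delta}$ of words of content $\alpha$ and cyclic descent type $\delta$ sieves.
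\end{thm}

Two sets \emph{cross} if they meet and neither contains the other. A family of sets is \emph{laminar} if no two members cross. The maximal laminar families of nonempty subsets of $[m]=\{1,\ldots,m\}$ correspond to the $(2m-3)!!$ rooted binary trees with leaf set $[m]$. Theorem~\ref{thm:AS} concerns one of these trees.

\begin{defn}
A word is \emph{odd} if its length and its number of cyclic descents are both odd. Write a nonempty word as $w=v^f$ with $v$ primitive. We call $w$ \emph{twisted} if $v$ is odd and $f$ is even. The \emph{reduced frequency} $\rho(w)$ is $f/2$ if $w$ is twisted and $f$ otherwise. The empty word has $\cdes=\rho=0$.

Given a family $\cF$ of subsets of $\bP$, two words lie in the same \emph{$\cF$-class} if they have the same content and the same values of $\cdes(w|_S)$ and $\rho(w|_S)$ for every $S\in\cF$.
\end{defn}

We can now state our main result.

\begin{thm}\label{thm:main}
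If $\cF$ is laminar, then every $\cF$-class sieves.
\end{thm}

Unions of classes of equal length then sieve too, so any of the conditions may be dropped. Even for the chain of initial intervals, Theorem~\ref{thm:main} is strictly finer than Theorem~\ref{thm:AS}. For instance, it splits the rotations of $11221122$ off from $\W_{(4,4),(0,2)}$.

\begin{ex}\label{ex:intro}
Let $\cF=\{\{1,3\},\{1,2,3\}\}$. The class $V$ of $123123$ consists of the nine rotations of $123123$ and $122313$, two words with different cyclic descent types. We have
\[
V^{\maj}(q)\equiv 2+q+2q^2+q^3+2q^4+q^5 \pmod{q^6-1}.
\]
This is $9$ at $q=1$, $3$ at $q=-1$, and $0$ at the other sixth roots of unity, as required. Neither orbit sieves alone, which is why $\rho$ is used in place of the frequency.
\end{ex}

Our second result says that no other statistics of this kind work. For $a,b\in S\subset[m]$, let $\adj^S_{ab}(w)$ be the number of times $a$ is immediately followed by $b$ in $w|_S$, read cyclically. An \emph{adjacency statistic} is any real linear combination of the $\adj^S_{ab}$. Examples include the numbers of cyclic descents, ascents, or plateaux of any subword, for any ordering of its letters.

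\begin{thm}\label{thm:classify}
Let $s$ be an adjacency statistic on words in $[m]$. The level sets of $s$ on $\W_\alpha$ sieve for every $\alpha=(\alpha_1,\ldots,\alpha_m)$ if and only if
\[
s(w)=\sum_{S\in\cF}\lambda_S\cdes(w|_S)+(\text{a linear function of the content of }w)
\]
for some laminar family $\cF$ and real numbers $\lambda_S$.
\end{thm}

The joint level sets of several adjacency statistics are the level sets of a generic linear combination of them. Thus every refinement that is cut out by adjacency statistics and valid for all $\alpha$ follows from Theorem~\ref{thm:main}. For families of cyclic descent numbers, laminarity is already forced by any single composite length $n\ne4$; see Proposition~\ref{prop:length}.

In \cite[\S8]{AS}, the question is raised whether the major index on words can be maximally refined in some useful sense. Our third result gives an answer, with no restriction on how the parts are defined.

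\begin{thm}\label{thm:max}
Let $\cF$ be laminar and let $X$ be a finite union of $\cF$-classes of length $n$, such as $\W_\alpha$ or $\W_{\alpha,\delta}$. The greatest number of parts in a partition of $X$ into nonempty sieving sets equals the number of necklaces in $X$ containing a word $w$ with $n\mid\maj w$.

It is attained by a partition in which each part lies in one $\cF$-class, has constant values $k$ of $\cdes$ and $r$ of $\rho$, and consists of exactly $\gcd(n,k)/r$ necklaces.
\end{thm}

The proofs do not use Theorem~\ref{thm:AS}. Our starting point is the $P$-partition argument behind Stanley's shuffle theorem \cite{Sta}. Adin, Gessel, Reiner, and Roichman \cite{AGRR} counted cyclic shuffles of permutations by cyclic descents, and Ji and Zhang \cite{JZ} gave a $q$-analogue of that count; see also \cite{LSZ}. We need a version for words at roots of unity, which we prove directly. Treating the square of an odd primitive word as if it were primitive is familiar from free Lie superalgebras. Reineke \cite{Rei} uses this device for a divisibility theorem on cyclic sequences which is close in spirit to Theorem~\ref{thm:max}.

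Section~\ref{sec:background} fixes notation. Section~\ref{sec:shuffles} shows that sieving is preserved by cyclic shuffles. In Section~\ref{sec:laminar} we deduce Theorem~\ref{thm:main} and a product formula. Theorem~\ref{thm:classify} is proved in Section~\ref{sec:classify}, and Theorem~\ref{thm:max} in Section~\ref{sec:max}.

\section{Combinatorial Background}\label{sec:background}

Let $w=w_1\cdots w_n$, with subscripts read modulo $n$. A \emph{cyclic descent} is an index $i\in[n]$ with $w_i>w_{i+1}$, and it is a \emph{descent} if $i<n$. Their numbers are $\cdes w$ and $\des w$. The \emph{major index} $\maj w$ is the sum of the descents, so modulo $n$ it is also the sum of the cyclic descents. Note that $\cdes w<n$. The \emph{content} of $w$ is $\alpha=(\alpha_1,\alpha_2,\ldots)$, where $\alpha_i$ counts the letters $i$.

Rotation is $\sigma w=w_nw_1\cdots w_{n-1}$, and its orbits $[w]$ are \emph{necklaces}. A word is \emph{primitive} if it is not a proper power. If $w=v^f$ with $v$ primitive, then $\freq w=f$ and $\#[w]=n/f$. Rotating $w$ rotates or fixes each $w|_S$, so $\cF$-classes and level sets of adjacency statistics are unions of necklaces.

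Put $\sqrt[e]{V}=\{u:u^e\in V\}$. A rotation of order $e$ fixes exactly the $e$-th powers. Hence $V$ sieves if and only if the \emph{defect}
\[
\Delta_\zeta(V)=V^{\maj}(\zeta)-\#\sqrt[e]{V}
\]
vanishes for every $e\mid n$ and every primitive $e$-th root of unity $\zeta$. In particular, disjoint unions of sieving sets sieve, and so does the complement of one sieving set in another. By \cite[Proposition~2.1]{RSW}, an equivalent condition is
\begin{equation}\label{eq:orbit}
V^{\maj}(q)\equiv\sum_{[w]\subset V}\frac{q^n-1}{q^{\freq w}-1}\pmod{q^n-1}.
\end{equation}

\begin{lem}\label{lem:basic}
Let $w$ have length $n$, content $\alpha$, and $k$ cyclic descents, and let $d=\gcd(n,k)$.
\begin{enumerate}
\item[(i)] We have $\maj(\sigma w)\equiv\maj w+k\pmod n$. Thus on $[w]$, the major index takes each value in one coset of $d\bZ/n\bZ$ exactly $d/\freq w$ times.
\item[(ii)] We have $\cdes(w^t)=tk$ and $\maj(w^t)\equiv t\maj w+nk\binom t2\pmod{tn}$.
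\item[(iii)] For a word in $[m]$, let $\tau$ lower each letter by $1$ modulo $m$. Then $\cdes(\tau w)=k$ and $\maj(\tau w)\equiv\maj w+\alpha_1\pmod n$. A union of necklaces $V\subset\W_\alpha$ sieves if and only if $\tau V$ does.
\end{enumerate}
\end{lem}

\begin{proof}
Rotation shifts each cyclic descent by $1$, which gives (i). The cyclic descents of $w^t$ are those of $w$ shifted by $0,n,\ldots,(t-1)n$, which gives (ii). In (iii) we may assume $w$ is not constant. The cyclic descent just before each cyclic block of $1$'s moves to the end of that block, and the others stay in place. So $V^{\maj}(\zeta)$ is multiplied by $\zeta^{\alpha_1}$. Either this factor is $1$, or $e\nmid\alpha_1$ and there are no $e$-th powers.
\end{proof}

We also use the $q$-Lucas theorem \cite{Sag}: if $\zeta$ is a primitive $e$-th root of unity, $a,b\ge0$, and $0\le r,s<e$, then
\begin{equation}\label{eq:lucas}
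\binom{ae+r}{be+s}_\zeta=\binom ab\binom rs_\zeta .
\end{equation}

\section{Arrays and Cyclic Shuffles}\label{sec:shuffles}

In this section we attach to each union of necklaces a generating function which is multiplicative under shuffling. At roots of unity it separates the different values of $\cdes$, and this gives Theorem~\ref{thm:shuffle}.

\subsection{A Family of Polynomials}

For $0\le k<n$, let
\begin{equation}\label{eq:B}
B_{n,k}(x)=\frac xn\binom{x+n-1-k}{n-1}
=\frac{n-k}{n}\binom{x+n-1-k}{n}+\frac kn\binom{x+n-k}{n}.
\end{equation}
These polynomials also govern riffle shuffles followed by a cut \cite{Ful}. For $0\le i<a$, $0\le j<b$, and $n=a+b$, let
\[
\Gamma(a,i;b,j;k)=\frac{n}{ab}\cdot
\frac{k(a-i)(b-j)+(n-k)ij}{(a-i+j)(b-j+i)}\binom{a-i+j}{k-i}\binom{b-j+i}{k-j}.
\]
Up to the factor $n/(ab)$, this is the cyclic shuffle count of \cite{AGRR}.

\begin{lem}\label{lem:B}
The polynomials $B_{n,0},\ldots,B_{n,n-1}$ are linearly independent, and
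\[
B_{a,i}B_{b,j}=\sum_{k=0}^{n-1}\Gamma(a,i;b,j;k)B_{n,k}.
\]
\end{lem}

\begin{proof}
The polynomial $\binom{x+n-1-k}{n-1}$ vanishes at $x=0,\ldots,k-1$ and is $1$ at $x=k$, which gives independence. The triple-binomial identity \cite[(5.28)]{GKP} says that for $0\le r\le a'$ and $0\le s\le b$,
\[
\binom{x+a'-r}{a'}\binom{x+b-s}{b}
=\sum_k\binom{a'-r+s}{k-r}\binom{b-s+r}{k-s}\binom{x+a'+b-k}{a'+b}.
\]
Use the first form of \eqref{eq:B} for $B_{a,i}$ and the second for $B_{b,j}$, and apply the identity with $a'=a-1$, $r=i$, and $s=j+1,j$. The coefficient of $B_{n,k}$ is
\[
\frac n{ab}\left[(b-j)\binom{a-i+j}{k-i}\binom{b-j+i-1}{k-j-1}
+j\binom{a-i+j-1}{k-i}\binom{b-j+i}{k-j}\right],
\]
which simplifies to $\Gamma(a,i;b,j;k)$.
\end{proof}

\subsection{Arrays at Roots of Unity}

\begin{defn}
An \emph{$N$-array} is a sequence $C=(c_{N-1},\ldots,c_0)$ of weakly increasing, possibly empty words. Its \emph{reading word} is $\rd C=c_{N-1}\cdots c_0$, and its \emph{weight} is $\wt C=\sum_j j|c_j|$. Let $\Omega_N(V;q)$ be the sum of $q^{\wt C}$ over the $N$-arrays with $\rd C\in V$.
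\end{defn}

Arrays with reading word $w$ correspond to sequences $N>j_1\ge\cdots\ge j_n\ge0$ which decrease strictly at the descents of $w$. Subtracting from $j_i$ the number of descents that are at least $i$ leaves a partition in an $n\times(N-1-\des w)$ box. Therefore
\begin{equation}\label{eq:Omega}
\Omega_N(V;q)=\sum_{w\in V}q^{\maj w}\binom{N+n-1-\des w}{n}_q .
\end{equation}

\begin{lem}\label{lem:array}
Let $V$ be a finite union of necklaces of length $n$, each with $k$ cyclic descents. Let $\zeta$ be a primitive $e$-th root of unity and $x$ a positive integer. Then
\[
\Omega_{ex}(V;\zeta)=
\begin{cases}
V^{\maj}(\zeta)\,B_{n/e,k/e}(x)&\text{if $e\mid n$ and $e\mid k$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $N=ex$. Moving the first entry of an array to the end rotates the reading word and adds $n$ to the weight modulo $N$. So $\Omega_N(V;\zeta)=\zeta^n\Omega_N(V;\zeta)$, which settles the case $e\nmid n$.

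Suppose $n=en'$. By \eqref{eq:lucas}, the $q$-binomial coefficient in \eqref{eq:Omega} becomes
\[
\binom{x+n'+\lfloor(-1-\des w)/e\rfloor}{n'},\qquad\text{where }\des w\in\{k-1,k\}.
\]
If $e\nmid k$, this is the same for both values of $\des w$, and $V^{\maj}(\zeta)=0$ by Lemma~\ref{lem:basic}(i). If $k=ek'$, then $\zeta^{\maj w}$ is constant on each necklace. A fraction $k'/n'$ of the words in the necklace have $\des w=k-1$ and contribute $\binom{x+n'-k'}{n'}$. The others contribute $\binom{x+n'-1-k'}{n'}$. The average is $B_{n',k'}(x)$ by \eqref{eq:B}.
\end{proof}

\subsection{Sieving on Shuffles}

\begin{thm}\label{thm:shuffle}
Let $S,T\subset\bP$ be disjoint. Let $U$ be a finite union of necklaces in $S$ of length $a\ge1$ with $i$ cyclic descents, and let $U'$ be a finite union of necklaces in $T$ of length $b\ge1$ with $j$ cyclic descents. For $0\le k<n=a+b$, put
\[
V_k=\{\text{words $w$ in $S\cup T$}: w|_S\in U,\ w|_T\in U',\ \cdes w=k\}.
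\]
Let $e\mid n$ and let $\zeta$ be a primitive $e$-th root of unity. If $e$ divides all of $a,b,i,j,k$, then with $\gamma=\Gamma(a/e,i/e;b/e,j/e;k/e)$,
\[
V_k^{\maj}(\zeta)=\gamma\,U^{\maj}(\zeta)\,U'^{\,\maj}(\zeta),
\qquad
\#\sqrt[e]{V_k}=\gamma\,\#\sqrt[e]{U}\,\#\sqrt[e]{U'}.
\]
Otherwise both left-hand sides vanish. In particular, if $U$ and $U'$ sieve, then so does $V_k$.
\end{thm}

\begin{proof}
Restricting each entry to $S$ and to $T$ is a bijection from arrays in $S\cup T$ to pairs of arrays. It restricts the reading word and splits the weight. Hence
\[
\sum_k\Omega_{ex}(V_k;\zeta)=\Omega_{ex}(U;\zeta)\,\Omega_{ex}(U';\zeta)
\]
for all positive integers $x$. By Lemma~\ref{lem:array}, the left side is $\sum_{e\mid k}V_k^{\maj}(\zeta)B_{n/e,k/e}(x)$. The right side is $U^{\maj}(\zeta)U'^{\,\maj}(\zeta)B_{a/e,i/e}(x)B_{b/e,j/e}(x)$ if $e$ divides $a,b,i,j$, and is $0$ otherwise. Comparing coefficients with Lemma~\ref{lem:B} gives $V_k^{\maj}(\zeta)$ when $e\mid k$. When $e\nmid k$, it is $0$ by Lemma~\ref{lem:basic}(i).

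Since $(u^e)|_S=(u|_S)^e$, the set $\sqrt[e]{V_k}$ is empty unless $e$ divides $a,b,i,j,k$. In that case it is obtained from $\sqrt[e]{U}$, $\sqrt[e]{U'}$, and $k/e$ just as $V_k$ is obtained from $U$, $U'$, and $k$. Its size is therefore given by the first formula with $\zeta=1$.
\end{proof}

\section{Refining the CSP along a Laminar Family}\label{sec:laminar}

Theorem~\ref{thm:shuffle} handles the cyclic descent numbers in Theorem~\ref{thm:main}. To handle the reduced frequencies, we first study powers.

\subsection{Powers of Words}

\begin{lem}\label{lem:rho}
For a nonempty word $u$, we have $\rho(u^t)=t\rho(u)/2$ if $u$ is odd and $t$ is even, and $\rho(u^t)=t\rho(u)$ otherwise. Consequently, if $X$ is a union of $\cF$-classes, then so is $\sqrt[t]{X}$.
\end{lem}

\begin{proof}
Write $u=v^f$ with $v$ primitive. Then $u$ is odd exactly when $v$ and $f$ are both odd, and the formula follows from the definition of $\rho$. Applied to each $u|_S$, it shows that the class of $u$ determines the class of $u^t$.
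\end{proof}

\begin{lem}\label{lem:power}
Let $U$ be a sieving set of words of length $p$ with $i$ cyclic descents. If $t$ is odd or $pi$ is even, then $U_t=\{u^t:u\in U\}$ sieves.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), $\maj(u^t)\equiv t(\maj u+h)\pmod{tp}$, where $h=pi(t-1)/2$. Under either hypothesis, $h$ is an integer multiple of $\gcd(p,i)$. By Lemma~\ref{lem:basic}(i), adding $h$ does not change the distribution of $\maj$ modulo $p$ on $U$. So $U_t^{\maj}(q)\equiv U^{\maj}(q^t)\pmod{q^{tp}-1}$. Substituting $q^t$ for $q$ in \eqref{eq:orbit} for $U$ now gives \eqref{eq:orbit} for $U_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We induct on the length $n$. Fix a content and let $A$ be the set of letters that occur. If $\#A=1$, the class is a single constant word, which sieves. Suppose $\#A\ge2$.

We may replace the members of $\cF$ by their nonempty intersections with $A$. Let $S$ be maximal among the members other than $A$, or a one-element subset of $A$ if there are none, and let $T=A\setminus S$. Every member other than $A$ lies in $S$ or in $T$. Adding $A$, $S$, and $T$ keeps $\cF$ laminar and only subdivides the classes, so we assume that they belong to $\cF$.

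Let $V$ be obtained from an $\cF$-class by dropping the condition on $\rho(w|_A)=\rho(w)$. Then $V$ has the form $V_k$ of Theorem~\ref{thm:shuffle}, where $U$ and $U'$ are classes for the subfamilies of $\cF$ lying in $S$ and in $T$. These sieve by induction, so $V$ sieves.

It remains to show that each $X_t=\{w\in V:\rho(w)=t\}$ sieves. Let $t\ge2$ with $X_t\ne\varnothing$. Every word in $X_t$ is a $t$-th power. By Lemma~\ref{lem:rho}, $Y=\sqrt[t]{X_t}$ is a union of $\cF$-classes of length $n/t$, so it sieves by induction. All its words have $k/t$ cyclic descents. If $t$ were even and some $u\in Y$ were odd, then Lemma~\ref{lem:rho} would give $\rho(u)=2$. This is impossible, since an odd word has odd frequency. Thus Lemma~\ref{lem:power} applies, and $X_t$ sieves. Finally, $X_1$ is the complement in $V$ of the other $X_t$, so it sieves as well. \qed

\subsection{A Product Formula}

Let $\alpha_1,\ldots,\alpha_m>0$ have sum $n$, and let $\cF$ be a maximal laminar family of nonempty subsets of $[m]$. Each $S\in\cF$ with $\#S\ge2$ is the disjoint union of its two children $S',S''\in\cF$. Put $n_S=\sum_{i\in S}\alpha_i$.

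\begin{cor}
Suppose $V=\{w\in\W_\alpha:\cdes(w|_S)=k_S\text{ for all }S\in\cF\}$ is nonempty. Let $g$ be the greatest common divisor of all the $\alpha_i$ and $k_S$. If $e\mid n$ and $\zeta$ is a primitive $e$-th root of unity, then $V^{\maj}(\zeta)=0$ unless $e\mid g$, in which case
\[
V^{\maj}(\zeta)=\prod_{S\in\cF,\ \#S\ge2}
\Gamma\Bigl(\frac{n_{S'}}e,\frac{k_{S'}}e;\frac{n_{S''}}e,\frac{k_{S''}}e;\frac{k_S}e\Bigr).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:shuffle} at each vertex of the tree, starting from the root. Each leaf contributes a single constant word.
\end{proof}

These values determine $V^{\maj}(q)$ modulo $q^n-1$, so they extend the product formula of \cite[\S5]{AS} to every tree. In Example~\ref{ex:intro}, the products are $2\cdot\frac92=9$ for $e=1$ and $2\cdot\frac32=3$ for $e=2$.

\section{Classifying Adjacency Statistics}\label{sec:classify}

Call a statistic \emph{refining} if its level sets on $\W_\alpha$ sieve for every content $\alpha$ in its alphabet. We first show that a refining adjacency statistic is a combination of cyclic descent numbers, and then that the sets involved cannot cross.

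\subsection{Reduction to Cyclic Descents}

Throughout this subsection, $m\ge3$, $e=4m$, and $\zeta$ is a primitive $e$-th root of unity. A \emph{test content} is a content $(\alpha_1,\ldots,\alpha_m)$ with sum $2e$ and $0<\alpha_i<e$ for all $i$. No word of such a content is an $e$-th power. For a function $\phi$ on $\W_\alpha$ which is constant on necklaces, put
\begin{equation}\label{eq:test}
D_\alpha(\phi)=\sum_{w\in\W_\alpha}\phi(w)\zeta^{\maj w}
=2\sum_{C}\phi(\rd C)\,\zeta^{\wt C},
\end{equation}
where $C$ runs over the $e$-arrays of content $\alpha$. The second equality follows from Lemma~\ref{lem:array}, since only necklaces with $e$ cyclic descents contribute to either sum and $B_{2,1}(1)=1/2$. If the level sets of $\phi$ sieve, then $D_\alpha(\phi)=0$. By Theorem~\ref{thm:main}, this applies to constants and to $\cdes$.

We view an array as a multiset of \emph{cells} $(j,a)$, where the cell in \emph{column} $j$ and \emph{row} $a$ holds the copies of $a$ in $c_j$. The rows may be filled independently. If row $a$ is confined to $r\ge1$ cyclically consecutive columns, it contributes a power of $\zeta$ times
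\begin{equation}\label{eq:row}
\binom{r+\alpha_a-1}{\alpha_a}_\zeta .
\end{equation}
For $r=e$, this is $0$ by \eqref{eq:lucas}. Hence
\begin{equation}\label{eq:isolate}
D_\alpha(\phi)=0\quad\text{if $\phi(w)$ depends only on $w|_R$ for some $R\subsetneq[m]$.}
\end{equation}

\begin{lem}\label{lem:linear}
Let $s_c(w)=\sum_{i=1}^{|w|}c(w_i,w_{i+1})$, where $c$ is a real function on $[m]\times[m]$. If $D_\alpha(s_c)=0$ for every test content $\alpha$, then $s_c-\lambda\cdes$ is a linear function of the content for some $\lambda$.
\end{lem}

\begin{proof}
Reading letters modulo $m$, put
\[
\theta(a,b)=c(b,a)-c(b,a-1)-c(b+1,a)+c(b+1,a-1).
\]
Adding a function of one argument to $c$ leaves $\theta$ unchanged and changes $s_c$ by a linear function of the content. So we may assume $c(a,a)=0$ for all $a$. Take a test content with $\alpha_1=e-1$.

Arrange the $me$ cells on a circle in reading order. Then $s_c(\rd C)$ is the sum of $c(b,a)$ over all arcs which run from a cell in row $a$ to a different cell in row $b$, contain every occupied cell, and have both ends occupied. Let $Z(K)$ be the sum of $\zeta^{\wt C}$ over the arrays contained in an arc $K$. We remove the condition on the two ends by inclusion--exclusion, which writes $D_\alpha(s_c)/2$ as a combination of the $Z(K)$.

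By \eqref{eq:row} and \eqref{eq:lucas}, $Z(K)=0$ unless $K$ meets every row and has exactly one cell in row $1$. Such an arc consists of rows $a,\ldots,m$ of column $j+1$ followed by rows $1,\ldots,b$ of column $j$, where $2\le a\le b+1\le m+1$. It can be extended at both ends, so its coefficient is $\theta(a,b)$. The value $Z(K)$ does not depend on $j$, because $\zeta^{2e}=1$. With $u_i=\zeta^{\alpha_i}$, we obtain
\[
F(u_2,\ldots,u_m):=\sum_{2\le a\le b+1\le m+1}\theta(a,b)
\prod_{i=a}^{b}\frac{1-\zeta u_i}{1-\zeta}\prod_{i=b+1}^{m}u_i=0 .
\]

We may choose $\alpha_2,\ldots,\alpha_{m-1}$ freely in $\{2,3,4\}$. Then $0<\alpha_m<e$ and $u_m=\zeta/(u_2\cdots u_{m-1})$. This substitution turns the multilinear polynomial $F$ into a Laurent polynomial with all exponents in $\{-1,0,1\}$. It vanishes on a grid with three values in each variable, so it is zero. The only monomials which the substitution makes proportional are $1$ and $u_2\cdots u_m$. Hence all other coefficients of $F$ vanish.

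For $2\le a<b\le m$, the monomial $u_a\prod_{i>b}u_i$ occurs in the term indexed by $(a,b)$, and otherwise only in terms indexed by $(a',b')$ with $a'\le a$ and $b'\ge b$. Downward induction on $b-a$ gives $\theta(a,b)=0$. By Lemma~\ref{lem:basic}(iii), the hypothesis is preserved by rotating the alphabet. Therefore $\theta(a,b)=0$ unless $b\equiv a$ or $b\equiv a-1\pmod m$.

The sum of $\theta$ over either argument is zero, so $\theta$ is now determined by $\theta(1,1)$. The indicator $c_0(a,b)$ of $a>b$ has $s_{c_0}=\cdes$, so it also satisfies the hypothesis, and it has $\theta(1,1)=-1$. Thus $c-\lambda c_0$ has $\theta=0$ for some $\lambda$. It is then a function of $a$ plus a function of $b$, and the lemma follows.
\end{proof}

\subsection{A Deletion Lemma}

\begin{lem}\label{lem:delete}
Suppose $s(w)=\sum_{R\subset[m]}\lambda_R\cdes(w|_R)$ is refining, and let $z\in[m]$. Then $s'(w)=\sum_{R\not\ni z}\lambda_R\cdes(w|_R)$ is refining on the alphabet $[m]\setminus\{z\}$.
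\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), we may assume $z=1$. Let $L$ be the set of words of some content $\beta$ in $\{2,\ldots,m\}$ on which $s'$ takes a given value $y$. Write their length as $a=ea'$, and let $\zeta$ be a primitive $e$-th root of unity. We must show $\Delta_\zeta(L)=0$.

For $x\ge1$, let $M_x$ be the set of words having $ex$ ones, content $\beta$ in the other letters, and
\[
s(w)=y+\sum_{R\ni1}\lambda_R\sum_{i\in R\setminus\{1\}}\beta_i .
\]
By hypothesis, $\Delta_\zeta(M_x)=0$. Every word in $M_x$ has at most $a$ cyclic descents. We estimate the defect in two parts as $x\to\infty$.

First suppose $\cdes w=a$. Then every letter other than $1$ is cyclically followed by a smaller letter, and the same holds in $w|_R$ whenever $1\in R$. So $\cdes(w|_R)=\sum_{i\in R\setminus\{1\}}\beta_i$ for these $R$, and $w\in M_x$ if and only if deleting the ones gives a word in $L$. Let $L_i$ be the part of $L$ with $i$ cyclic descents; its defect is $0$ unless $e\mid i$. By Theorem~\ref{thm:shuffle} with $U'=\{1^{ex}\}$, these words contribute
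\[
\sum_{0\le i<a'}\frac{x+a'}{x+i}\binom{x+i}{a'}\Delta_\zeta(L_{ei})
=\Delta_\zeta(L)\frac{x^{a'}}{a'!}+O(x^{a'-1}).
\]

Next consider the words with $\cdes w<a$. If $w=u^e$, then $\cdes u<a'$, so $u$ has at most $a'$ maximal blocks of ones. There are $O(x^{a'-1})$ such words. To estimate the sum of $\zeta^{\maj w}$, group the words according to the result of shrinking each maximal block of ones to a single letter. The number of groups is bounded, and $s$ and $\cdes$ are constant on each. Lengthening a block by one increases $\maj$ by the number of descents to its right. These numbers are distinct for distinct blocks and lie in $\{0,\ldots,a-1\}$. So if $X$ marks the number of ones, the generating function of a group is a polynomial in $X$ divided by
\[
\prod_{j=0}^{a-1}(1-\zeta^jX)=(1-X^e)^{a'}.
\]
Its coefficient of $X^{ex}$ is $O(x^{a'-1})$.

Altogether $0=\Delta_\zeta(L)x^{a'}/a'!+O(x^{a'-1})$, so $\Delta_\zeta(L)=0$.
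\end{proof}

\begin{prop}\label{prop:cross}
If $s(w)=\sum_{R\subset[m]}\lambda_R\cdes(w|_R)$ is refining, then the family $\cF=\{R:\lambda_R\ne0\}$ is laminar.
\end{prop}

\begin{proof}
We induct on $m$. There is nothing to prove for $m\le2$.

Let $m=3$, and let $\lambda_1,\lambda_2,\lambda_3$ be the coefficients of the three pairs $R_1,R_2,R_3$. For a function $\phi$ on $\W_{(2,2,2)}$, put
\[
\Delta(\phi)=\sum_w\phi(w)(-1)^{\maj w}-\sum_{w\text{ a square}}\phi(w).
\]
Then $\Delta(y^s)=0$ for all $y>0$. With $\chi_i=\cdes(w|_{R_i})-1\in\{0,1\}$ and $\epsilon_i=y^{\lambda_i}-1$, we have
\[
y^{s}=y^{\lambda_1+\lambda_2+\lambda_3}\,y^{\lambda_{[3]}\cdes}\prod_{i=1}^3(1+\epsilon_i\chi_i).
\]
Expand the product. The terms with at most one $\chi_i$ are killed by $\Delta$, by Theorem~\ref{thm:main}. A product of two or three $\chi_i$ equals $1$ on $[123123]$ and $[132132]$, and on at most one other necklace, which is primitive with three cyclic descents. The defects of these necklaces at $-1$ are $-6$, $0$, and $0$. Hence $\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3+\epsilon_1\epsilon_2\epsilon_3=0$, that is,
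\[
y^{\lambda_1+\lambda_2+\lambda_3}+2=y^{\lambda_1}+y^{\lambda_2}+y^{\lambda_3}.
\]
Distinct powers of $y$ are linearly independent, so two of the $\lambda_i$ are zero.

Now let $m\ge4$. The inductive hypothesis gives two facts.
\begin{enumerate}
\item[(a)] Any two crossing members of $\cF$ have union $[m]$. This follows from Lemma~\ref{lem:delete}.
\item[(b)] If $S,T\in\cF$ and the sets $S\setminus\{z\}$ and $T\setminus\{z\}$ cross, then one of the symmetric differences $S\triangle\{z\}$ and $T\triangle\{z\}$ is in $\cF$. Indeed, $s$ is refining on the words without $z$, and there the coefficient of $S\setminus\{z\}$ is $\lambda_S+\lambda_{S\triangle\{z\}}$.
\end{enumerate}
Suppose $S,T\in\cF$ cross, with $\#(S\cap T)$ as small as possible. If $\#(S\cap T)\ge2$, then (b) with $z\in S\cap T$ gives a crossing pair with smaller intersection. So $\#(S\cap T)=1$, and by (a) we may assume that $S\setminus T$ contains distinct letters $z$ and $z'$.

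The sets $S\setminus\{z\}$ and $T$ cross, so $S\setminus\{z\}\notin\cF$ by (a). Then $T\cup\{z\}\in\cF$ by (b), and likewise $T\cup\{z'\}\in\cF$. Pick $x\in T$. Since $\#T\ge2$, these two sets still cross after $x$ is removed. By (b), one of them with $x$ removed is in $\cF$, say $(T\cup\{z\})\setminus\{x\}$. This set crosses $T$, and their union misses $z'$, contradicting (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classify}}

Statistics of the stated form are refining by Theorem~\ref{thm:main}. Conversely, let $s$ be refining, and write $s=\sum_Ss_S$, where $s_S$ is a combination of the $\adj^S_{ab}$. We claim that each $s_S$ is a multiple of $\cdes(w|_S)$ plus a linear function of the content.

This is automatic if $\#S\le2$. For $\#S\ge3$ we use downward induction on $\#S$. Identify $S$ with an initial interval, preserving order, and let $\alpha$ be a test content for the alphabet $S$. We have $D_\alpha(s)=0$. If $R\supsetneq S$, then by induction $s_R$ is a multiple of $\cdes$ plus a constant on $\W_\alpha$, so $D_\alpha(s_R)=0$. If $R\not\supset S$, then $D_\alpha(s_R)=0$ by \eqref{eq:isolate}. Hence $D_\alpha(s_S)=0$, and Lemma~\ref{lem:linear} proves the claim.

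Linear functions of the content do not affect the level sets on $\W_\alpha$, so Proposition~\ref{prop:cross} completes the proof. \qed

\subsection{Words of a Fixed Length}

\begin{prop}\label{prop:length}
Let $n\ne4$ be composite. The joint level sets of the content and the numbers $\cdes(w|_S)$, $S\in\cF$, on words of length $n$ all sieve if and only if $\cF$ is laminar.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{thm:main}. Suppose $S,T\in\cF$ cross, and consider words in three letters, one from each of $S\cap T$, $S\setminus T$, and $T\setminus S$. By relabeling and Lemma~\ref{lem:basic}(iii), we may take the letters to be $1,2,3$, with $1\in S\cap T$. Choose $e\mid n$ with $3\le e<n$, and let $V$ be the set of words of content $(2,e-1,n-e-1)$ with
\[
\cdes(w|_{\{1,2\}})=\cdes(w|_{\{1,3\}})=1.
\]
This is a union of level sets, and it contains no $e$-th powers. It consists of $[12^{e-1}13^{n-e-1}]$ and the primitive necklaces $[11u]$, where $u$ is a word in $2$ and $3$.

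At a primitive $e$-th root of unity $\zeta$, only necklaces with $e\mid\cdes$ contribute. These are the $[11u]$ in which every $2$ is immediately preceded by a $3$. Choosing the $3$'s that are followed by a $2$ shows that these $u$ have $\sum_u q^{\maj u}=q^{(e-1)^2}\binom{n-e-1}{e-1}_q$. Since $\maj(11u)=\maj u+2(e-1)$, equation \eqref{eq:lucas} gives $V^{\maj}(\zeta)=n\zeta^{-1}\ne0$. So $V$ does not sieve.
\end{proof}

\begin{rem}
The excluded lengths are true exceptions. If $n$ is prime, every necklace sieves by Lemma~\ref{lem:basic}(i). If $n=4$, the crossing family $\{\{1,2\},\{2,3\}\}$ only subdivides two sets $\W_\alpha$, each with two letters of multiplicity $2$, and all necklaces in those sets sieve.
\end{rem}

\section{Maximal Refinements}\label{sec:max}

We finish by splitting each class into parts which cannot be split further. By Lemma~\ref{lem:basic}(i), $\maj$ is constant modulo $d=\gcd(n,k)$ on a necklace of length $n$ with $k$ cyclic descents. Call this value the \emph{residue} of the necklace.

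\begin{prop}\label{prop:blocks}
Let $\cF$ be laminar with $\bP\in\cF$. Let $X$ be an $\cF$-class whose words have length $n$, $\cdes=k$, and $\rho=r$, and let $d=\gcd(n,k)$. Then $X$ can be partitioned into sieving sets, each of which consists of one necklace of each residue in $r\bZ/d\bZ$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:basic}(ii) to primitive roots. An untwisted necklace in $X$ has frequency $r$ and residue divisible by $r$. A twisted one has frequency $2r$, which divides $d$, and its residue is an odd multiple of $r$. Put $D=d/r$.

Given a set of necklaces in $X$, let $p_j$ and $t_j$ be the numbers of untwisted and twisted ones with residue $rj$, for $j\in\bZ/D\bZ$. Let $P=\sum_jp_j$ and $Q=\sum_jt_j$. By Lemma~\ref{lem:basic}(i) and \eqref{eq:orbit}, the set sieves if and only if
\begin{equation}\label{eq:blocks}
Dp_j+\frac D2t_j=
\begin{cases}P+Q&\text{for $j$ even,}\\ P&\text{for $j$ odd.}\end{cases}
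\end{equation}
Here parity matters only if $Q>0$, and then $D$ is even. Two kinds of sets visibly satisfy \eqref{eq:blocks}. A \emph{pure block} has one untwisted necklace for each $j$. A \emph{mixed block} has one untwisted necklace for each even $j$ and one twisted necklace for each odd $j$.

By Theorem~\ref{thm:main}, $X$ itself satisfies \eqref{eq:blocks}. If $Q=0$, all the $p_j$ are equal, so $X$ splits into pure blocks.

Suppose $Q>0$, and let $Y=\sqrt[2r]{X}$. By Lemma~\ref{lem:rho}, $Y$ is a union of $\cF$-classes of odd primitive words, and their $2r$-th powers are the twisted words in $X$. The case $Q=0$ applies to the classes in $Y$, so the residues of the necklaces in $Y$ are equidistributed modulo $d/(2r)$. By Lemma~\ref{lem:basic}(ii), $\maj(v^{2r})-2r\maj v$ is constant modulo $n$ on $Y$. It follows that $t_j=2Q/D$ for every odd $j$. Now \eqref{eq:blocks} gives
\[
p_j=\frac{P+Q}{D}\quad(j\text{ even}),\qquad p_j=\frac{P-Q}{D}\quad(j\text{ odd}).
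\]
Thus $X$ splits into $2Q/D$ mixed blocks and $(P-Q)/D$ pure blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
For a nonempty set, the right side of \eqref{eq:orbit} has positive constant term. So every nonempty sieving set contains a word with $n\mid\maj w$, and hence contains its necklace. This is the upper bound.

Adding $\bP$ to $\cF$ keeps it laminar, so we may apply Proposition~\ref{prop:blocks} to each class in $X$. By Lemma~\ref{lem:basic}(i), a necklace contains a word with $n\mid\maj w$ exactly when its residue is $0$. Each part has exactly one such necklace, so the bound is attained.
\end{proof}

Counting parts shows that the maximum also equals $\sum_{[w]\subset X}\rho(w)/\gcd(n,\cdes w)$.

\begin{ex}
The permutations of $[6]$ form $1,26,66,26,1$ necklaces with $1,2,3,4,5$ cyclic descents. The cyclic descent type divides them into $16$ sieving sets. The maximum is $1+13+22+13+1=50$.
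\end{ex}

The partition in Proposition~\ref{prop:blocks} is obtained by counting and depends on choices. It therefore does not supply the explicit bijection between the major index and the flex statistic that is requested in \cite[\S8]{AS}. Such a bijection is easy to write down inside a single block, which suggests the following stronger problem.

\begin{prob}
Find a direct rule which, given a necklace, produces the other necklaces of its part in a partition as in Theorem~\ref{thm:max}.
\end{prob}

\begin{thebibliography}{AGRR21}

\bibitem[AGRR21]{AGRR}
R.~M. Adin, I.~M. Gessel, V.~Reiner, and Y.~Roichman.
Cyclic quasi-symmetric functions.
\emph{Israel J. Math.}, 243:437--500, 2021.

\bibitem[AS18]{AS}
C.~Ahlbach and J.~P. Swanson.
Refined cyclic sieving on words for the major index statistic.
\emph{European J. Combin.}, 73:37--60, 2018. arXiv:1706.08631.

\bibitem[ALPU20]{ALPU}
P.~Alexandersson, S.~Linusson, S.~Potka, and J.~Uhlin.
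Refined Catalan and Narayana cyclic sieving.
arXiv:2010.11157, 2020.

\bibitem[Ful00]{Ful}
J.~Fulman.
Affine shuffles, shuffles with cuts, the Whitehouse module, and patience sorting.
\emph{J. Algebra}, 231:614--639, 2000.

\bibitem[GKP94]{GKP}
R.~L. Graham, D.~E. Knuth, and O.~Patashnik.
\emph{Concrete Mathematics}. Addison-Wesley, second edition, 1994.

\bibitem[JZ22]{JZ}
K.~Q. Ji and D.~T.~X. Zhang.
A cyclic analogue of Stanley's shuffle theorem.
arXiv:2205.03188, 2022.

\bibitem[LSZ22]{LSZ}
J.~Liang, B.~E. Sagan, and Y.~Zhuang.
Cyclic shuffle-compatibility via cyclic shuffle algebras.
arXiv:2212.14522.

\bibitem[Rei12]{Rei}
M.~Reineke.
Degenerate cohomological Hall algebra and quantized Donaldson--Thomas invariants for $m$-loop quivers.
\emph{Doc. Math.}, 17:1--22, 2012.

\bibitem[RSW04]{RSW}
V.~Reiner, D.~Stanton, and D.~White.
The cyclic sieving phenomenon.
\emph{J. Combin. Theory Ser. A}, 108:17--50, 2004.

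\bibitem[Sag92]{Sag}
B.~E. Sagan.
Congruence properties of $q$-analogs.
\emph{Adv. Math.}, 95:127--143, 1992.

\bibitem[Sta72]{Sta}
R.~P. Stanley.
Ordered structures and partitions.
\emph{Mem. Amer. Math. Soc.}, 119, 1972.

\end{thebibliography}

\end{document}
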